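\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt \medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\title{The dynamics of Pythagorean tuples\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integral quadratic form of signature $(n,1)$, $n\ge2$, and every rational polyhedral region on its sphere of null directions, we construct a Markov map with finitely many projective branches. It arranges the primitive integer zeros in the region on finitely many trees, and assigns infinite expansions to the irrational points. This extends Romik's dynamical system of Pythagorean triples to all dimensions and all such forms. The map is conservative and exact, and its invariant measure is infinite precisely for isotropic ternary forms. We find the limit law of the depth of a random solution in every dimension; for Barning's tree this answers a question of Romik. We also show that for $n\ge3$ no such system on the positive orthant is piecewise onto, so the Markov condition is the right generalization.
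\end{abstract}

\section{Introduction}

Berggren \cite{berggren} and Barning \cite{barning} found three integer matrices which, applied in all possible orders to $(3,4,5)$ and $(4,3,5)$, produce each primitive Pythagorean triple exactly once. Romik \cite{romik} turned the resulting ternary trees into a dynamical system. He showed that the map
\begin{equation}\label{eq:romik}
(x,y)\longmapsto\left(\frac{|2-x-2y|}{3-2x-2y},\frac{|2-2x-y|}{3-2x-2y}\right)
\end{equation}
of the positive quadrant of the unit circle reads off the address of a triple, gives infinite expansions to the irrational points, and is conservative and ergodic for an explicit infinite measure. We ask how far this picture extends.

\begin{itemize}
\item Is there such a system for $z_1^2+\dots+z_n^2=z_{n+1}^2$, for every $n$? For other quadratic forms? {\it (Yes, for every form of signature $(n,1)$, with a rule saying which digit may follow which.)}
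\item Can all words be allowed, as they are for triples? {\it (Not for positive tuples with $n\ge3$.)}
\item How deep in its tree does a random solution lie? {\it (There is a limit law, which has different forms for $n=2$, $n=3$ and $n\ge4$.)}
\end{itemize}

Let $n\ge2$, and let $\ip{\cdot}{\cdot}$ be a symmetric bilinear form of signature $(n,1)$ with integer values on $\Z^{n+1}$. Fix a real vector $o$ with $\ip oo=-1$, and call $h(z)=-\ip zo$ the \emph{height} of $z$. The set
$$S=\{x:\ip xx=0,\ h(x)=1\}$$
is a round sphere of dimension $n-1$, with surface measure $\sigma$. A \emph{solution} is a primitive integer vector $z$ with $\ip zz=0$ and $h(z)>0$. Its direction $z/h(z)$ is a \emph{rational point} of $S$, and we say that $z$ lies in a subset of $S$ if its direction does. A subset of $S$ is \emph{polyhedral} if it is a finite Boolean combination of caps $\{x:\ip wx>0\}$ with $w\in\Z^{n+1}$, $\ip ww>0$.

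Let $\Gamma$ be any subgroup of finite index in the group of integer matrices that preserve the form and the cone over $S$. It acts on $S$ by $\gamma\cdot x=\gamma x/h(\gamma x)$. For Pythagorean tuples one takes $h(z)=z_{n+1}$; then $S$ is the unit sphere, and its open and closed positive orthants are polyhedral.

{\it \paragraph{Theorem 1.} Let $X\subset S$ be polyhedral with nonempty interior. There are a finite set $F$ of rational points, a partition of $X\setminus F$ into finitely many polyhedral cells $X_d$, and matrices $M_d\in\Gamma$, such that the map
$$T(x)=M_d^{-1}\cdot x\qquad(x\in X_d)$$
sends each cell onto a union of cells and points of $F\cap X$, and has the following properties. Call the solutions in $F\cap X$ \emph{roots}, call a sequence of digits \emph{admissible} if $X_{d_{i+1}}\subset T(X_{d_i})$ for all $i$, and define the \emph{expansion} of $x$ by $T^{i-1}(x)\in X_{d_i}$.
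\begin{itemize}
\item[(i)] Every solution $z$ in $X$ has a unique representation
\begin{equation}\label{eq:word}
z=M_{d_1}M_{d_2}\cdots M_{d_\ell}\,r,\qquad \ell\ge0,
\end{equation}
in which $d_1\ldots d_\ell$ is admissible and $r$ is a root, lying in $T(X_{d_\ell})$ if $\ell\geq1$. Every such product is a solution in $X$. The word is the expansion of $z/h(z)$, and deleting its first digit lowers the height.
\item[(ii)] Irrational points have infinite expansions, and distinct ones have distinct expansions. Every infinite admissible sequence determines a point of $S$. It is the expansion of that point, unless the point lies on a $\Gamma$-translate of the boundary of a cell.
\item[(iii)] An irrational point of $X$ has an eventually periodic expansion if and only if it is fixed by a loxodromic element of $\Gamma$. This holds for every irrational point whose direction is defined over a real quadratic field.
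\end{itemize}
}

Thus the solutions in $X$ form finitely many trees, and $T$ takes a solution to its parent. The next theorem describes the ergodic properties of the same map.

{\it \paragraph{Theorem 2.} There are Borel sets $X_d^*\subset S$ such that
$$d\mu(x)=\left(\int_{X_d^*}\frac{d\sigma(y)}{|x-y|^{2(n-1)}}\right)d\sigma(x)\qquad(x\in X_d)$$
is a $\sigma$-finite $T$-invariant measure equivalent to $\sigma$ on $X$. The system $(X,T,\mu)$ is conservative and exact, and in particular ergodic. The measure is infinite if $n=2$ and solutions exist, and is finite in all other cases.
}

\bigskip
Romik \cite[section 4.2]{romik} asked for the limiting distribution of the length of the expansion of a random triple. We answer this in every dimension.

{\it \paragraph{Theorem 3.} Suppose that solutions exist. Let $\ell_N$ be the length of the word in \eqref{eq:word} for a uniformly random solution in $X$ of height at most $N$. There are constants $a,s>0$ such that, in distribution as $N\to\infty$,
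\begin{align*}
\frac{\ell_N}{a\log N}-\log\log N&\longrightarrow\mathcal{G}&&(n=2),\\
\frac{\ell_N-a\log N}{s\sqrt{\log N\,\log\log N}}&\longrightarrow\mathcal{N}(0,1)&&(n=3),\\
\frac{\ell_N-a\log N}{s\sqrt{\log N}}&\longrightarrow\mathcal{N}(0,1)&&(n\ge4).
\end{align*}
Here $\mathcal G$ is the stable law with characteristic function $\exp(ibt-\frac\pi2|t|-it\log|t|)$, for some real $b$. The first limit also holds for the depth in Barning's tree, with $a=4/\pi^2$.
}

\bigskip
One would like to have Barning's theorem verbatim, with every branch onto and every word admissible. For positive tuples this is false as soon as $n\geq3$, even if one ignores boundaries and allows real matrices.

{\it \paragraph{Theorem 4.} Let $n\ge3$, and let $\Delta$ be the closed positive orthant of the unit sphere in $\mathbb{R}^n$. If $\Delta$ is the union of $k$ M\"obius images of $\Delta$ with disjoint interiors, then $k=1$. In particular, no finite set of integer matrices preserving $z_1^2+\dots+z_n^2-z_{n+1}^2$ generates the positive primitive solutions freely from finitely many roots.
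}

\bigskip
Romik's construction has been extended to several other ternary forms by Cha, Nguyen and Tauber \cite{cnt} and recently by Paige \cite{paige}, and to billiards in ideal polygons by Panti \cite{panti}. Chaubey, Fuchs, Hines and Stange \cite{cfhs} constructed a system for Pythagorean quadruples, different from ours, found its invariant measure and conjectured its ergodicity. For a few more values of $n$, Cass and Arpaia \cite{cass} generated the tuples by descent. These constructions rest on reflections, and for $n\ge20$ the reflections generate a subgroup of infinite index in the integral Lorentz group; see \cite{vinberg}. Markov maps exist for Fuchsian groups by Bowen and Series \cite{bs}, and for Kleinian groups that have a fundamental domain with even corners; see for instance \cite{huo}. We need neither reflections nor a special fundamental domain.

We prove the Markov property by showing that only finitely many spheres occur as images of cell boundaries. Lukyanenko and Vandehey \cite{lv} established this phenomenon for certain continued fractions with infinite alphabets, and our proof is close in spirit to the finiteness theorem of Brink and Howlett \cite{bh} for Coxeter groups. The main additional point is a rule near the rational points which moves no boundary sphere outwards. Obtaining the invariant measure from an attractor in the space of geodesics is a known method; see Arnoux and Schmidt \cite{as}. Theorem 1(iii) was proved for the circle in \cite{chakim,panti}, and has an analogue for Iwasawa continued fractions \cite{lv2}. Limit laws for the expansions of rational points were obtained by transfer operator methods in \cite{bv,bd,bclp}. In particular, the case $n=2$ of Theorem 3 parallels the stable law of Bettin and Drappeau \cite{bd} for sums of partial quotients. Our argument is softer and gives no error terms.

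The construction uses compactness, and gives no useful bound on the number of matrices. The sets $X_d^*$ are defined by a limit, not in closed form. We do not treat the expectation and variance of $\ell_N$, about which Romik also asked, and we do not know whether some region other than the orthant carries a piecewise onto system when $n\ge3$.

Section 2 constructs $T$ and proves Theorem 1(i) and (ii). Sections 3 and 4 prove Theorems 2 and 3. Section 5 proves Theorem 1(iii) and Theorem 4.

\section{Construction of the dynamical system}

\subsection{The exceptional points}

We write $m=n-1$, and $C,c$ for positive constants. Since $|x-y|^2=-2\ip xy$ on $S$,
\begin{equation}\label{eq:conformal}
|\gamma\cdot x-\gamma\cdot y|^2=\frac{|x-y|^2}{h(\gamma x)\,h(\gamma y)}.
\end{equation}
So $\gamma$ multiplies lengths at $x$ by $1/h(\gamma x)$, and $\sigma$ by $h(\gamma x)^{-m}$. Put $\|\gamma\|=h(\gamma o)$. Then $\|\gamma\gamma'\|\le2\|\gamma\|\|\gamma'\|$. The function $h(\gamma x)=-\ip x{\gamma^{-1}o}$ is affine on $S$, with values in $(0,2\|\gamma\|)$ and Lipschitz constant at most $\|\gamma\|$.

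We regard $S$ as the boundary of the hyperbolic space $\mathbb H=\{z:\ip zz=-1,\ h(z)>0\}$. By reduction theory \cite{borel}, $\Gamma$ is a lattice, the solutions form finitely many $\Gamma$-orbits, and there is a compact $K_0\subset\mathbb H$ such that $\mathbb H\setminus\Gamma K_0$ is a union of disjoint horoballs based at the rational points. We use three standard consequences.
\begin{itemize}
\item[(R1)] Every complete geodesic meets $\Gamma K_0$.
\item[(R2)] If $x$ is irrational, then $\inf_\gamma h(\gamma x)=0$. Indeed, the ray from $o$ to $x$ meets $\Gamma K_0$ at arbitrarily large distances $t$, and $-\ip x\cdot=e^{-t}$ there.
\item[(R3)] Any closed proper subset of $S$ can be moved by $\Gamma$ into any nonempty open set. This is because the pairs of fixed points of loxodromic elements are dense in $S\times S$.
\end{itemize}

Call $x\in S$ \emph{reducible} if some $\gamma\in\Gamma$ has $h(\gamma x)<1$ and moves $x$ into the interior $X^\circ$. By (R3), there are two elements of $\Gamma$ such that every point is moved into $X^\circ$ by one of them, and they increase heights by a bounded factor. So irrational points are reducible by (R2). So are the directions of all solutions of large height, because there are finitely many orbits of solutions. Hence the points that are not reducible are rational and finite in number. Let $F$ consist of these points together with, if solutions exist, one rational point of $X^\circ$.

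\subsection{Coordinates and walls}

Let $p\in F$, and write $p$ also for the corresponding solution. Let $q$ be the null vector in the plane of $o$ and $p$ with $\ip pq=-1$. The space $E=\{p,q\}^\perp$ is Euclidean of dimension $m$. The points of $S\setminus\{p\}$ are the directions of the vectors
\begin{equation}\label{eq:coords}
x(u)=q+u+\tfrac12|u|^2p\quad(u\in E),\qquad h(x(u))=h(q)+\tfrac12h(p)|u|^2 .
\end{equation}
For $v\in E$, the map
$$\tau_vz=z+\ip zv\,p-\ip zp\,v-\tfrac12|v|^2\ip zp\,p$$
preserves the form, fixes $p$, and sends $x(u)$ to $x(u+v)$. Let $L_p\subset E$ be the projection of $\Z^{n+1}\cap p^\perp$ along $p$. It is a lattice with integral inner products. The formula for $\tau_v$ does not change when a multiple of $p$ is added to $v$, so $\tau_v$ is integral for $v\in2L_p$. Hence $\tau_v\in\Gamma$ for all $v$ in a sublattice $\Lambda_p$ of finite index.

For a large number $B$ let
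$$\W=\{w\in\Z^{n+1}:0<\ip ww\le B\},\qquad \W_K=\{w\in\W:|h(w)|\le K\}.$$
The set $\W$ is $\Gamma$-invariant, and each $\W_K$ is finite. The \emph{wall} of $w\in\W$ is $S\cap w^\perp$. Let $\B$ be the Boolean algebra generated by the caps $\{\ip wx>0\}$, $w\in\W$. We fix $B$ so large that:
\begin{itemize}
\item $X\in\B$;
\item for each $p\in F$, the finite set $\E=\{e\in L_p:0<|e|^2\le B\}$ contains an orthogonal basis of $E$;
\item any two distinct points of $S$ are strictly separated by a wall.
\end{itemize}
For the last condition, it suffices by (R1) to consider pairs whose geodesic meets $K_0$. These form a compact set, and each is strictly separated by a rational approximation to $w=x-y$. So finitely many vectors serve for all of them. By compactness again, every point of $S$ has arbitrarily small open neighborhoods in $\B$.

In the coordinate $u$ at $p$, write $w\in\W$ as $e+sp+tq$, with $e\in E$ and $t=-\ip wp\in\Z$. Then $\ip w{x(u)}=\ip eu-s-\frac t2|u|^2$, and there are two kinds of walls.

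If $t=0$, the wall is the hyperplane $\ip eu=s$, together with $p$. Here $e\in\E$ and $|h(w)|=|s|h(p)$. The map $\tau_{-v}$ replaces $s$ by $s-\ip ev$. Each $e\in\E$ occurs with arbitrarily large $s$, and intersecting two such walls shows that $\{p\}\in\B$.

If $t\neq0$, the wall is the sphere with center $u_0=e/t$ and radius $r=\sqrt{\ip ww}/|t|\le\sqrt B$, and
\begin{equation}\label{eq:spherewall}
|h(w)|=|t|\,\big|h(q)+\tfrac12h(p)(|u_0|^2-r^2)\big| .
\end{equation}
The map $\tau_{-v}$ replaces $u_0$ by $u_0-v$, and does not change $t$ or $r$.

We can now list the properties of $T$ on which the rest of the paper depends.

{\it \paragraph{Proposition 5.} The cells and matrices can be chosen so that $X\setminus F$ is the disjoint union of sets $Y$ and $N_p$ $(p\in F)$, each a union of cells, and the following hold.
\begin{itemize}
\item[(a)] $T$ maps each cell onto a union of cells and points of $F\cap X$.
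\item[(b)] There is $\theta<1$ such that $h(M_d^{-1}x)\le\theta$ for $x\in X_d\subset Y$.
\item[(c)] On each cell in $N_p$, $M_d^{-1}$ is a translation $\tau_{-v}$ with $|u-v|<|u|$. The orbit of $u\in N_p$ stays in $N_p$ until it enters $Y$, at a point with $|u|\le C$. This takes $J_p(u)+O(1)$ steps, where $J_p$ is Lipschitz, positively homogeneous of degree one, and positive away from $0$.
\item[(d)] $T(Y)=X$. Every cell of positive measure is mapped onto $X$ by an iterate of $T$, and one such cell in $Y$ is contained in its own image.
\item[(e)] If solutions exist, some $N_p$ contains all points with large $|u|$ in some nonempty open cone of $E$.
\end{itemize}
}

We first construct a map $T_0$ satisfying everything but (d), and then modify it on a small part of $Y$.

\subsection{A first map}

Fix $p\in F$. The hyperplanes $e^\perp$, $e\in\E$, cut $E$ into pointed rational cones. Choose a vector of $\Lambda_p$ on each extreme ray of these cones, and list the vectors as $v_1,v_2,\ldots$. Let $R$ be large. For each $e\in\E$ choose $s_e\ge R$ with $e+s_ep\in\W$, and define the open convex sets
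$$P_i=\{u:\ \ip eu>s_e\text{ for all }e\in\E\text{ with }\ip e{v_i}>0\}\in\B .$$

These sets cover all points with $|u|$ large. Indeed, $u=\sum t_iv_i$ with $t_i\ge0$, where the sum is over the extreme rays of one cone, and on that cone no $\ip e\cdot$ changes sign. If $|u|$ is large then some $t_i$ is large, and $\ip eu\ge t_i\ip e{v_i}>s_e$ whenever $\ip e{v_i}>0$.

Let $u\in P_i$ and $v=v_i$. Since $\E=-\E$, every $e\in\E$ satisfies
\begin{equation}\label{eq:sign}
\ip ev=0,\qquad\text{or}\qquad \ip eu\ip ev>0\ \text{ and }\ |\ip eu|>R .
\end{equation}
Expanding in an orthogonal basis taken from $\E$ gives
\begin{equation}\label{eq:inner}
\ip uv\ge cR,
\end{equation}
with $c$ independent of $R$. So $O_p=\{p\}\cup\bigcup P_i$ is an open neighborhood of $p$ which shrinks to $p$ as $R\to\infty$. Also $|u-v|<|u|$ when $R$ is large.

Put $N_p=X\cap\bigcup P_i$. On $N_p$ define $T_0=\tau_{-v_i}$, where $i$ is the first index with $u\in P_i$. For large $R$ this maps $N_p$ into $X$. To see this, consider the finitely many walls that define $X$. Both $u$ and $u-v$ lie outside those that are spheres, and by \eqref{eq:sign} they have the same position relative to those that are hyperplanes. We also take $R$ so large that the sets $O_p\cup T_0(N_p)$ are pairwise disjoint. Put $Y=X\setminus\bigcup O_p$.

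We verify (c). By \eqref{eq:sign}, a step changes the sign of no $\ip eu$ and increases no $|\ip eu|$. It lowers $\sum_e|\ip eu|$ by an amount between two positive constants. So the orbit leaves $N_p$, at a point of $Y$ with $|u|$ bounded, after a number of steps which is comparable to $|u|$ when $|u|$ is large. Moreover, an orbit that is outside $P_i$ cannot enter it later during this passage. So the orbit subtracts $v_1$ as often as it can, then $v_2$, and so on. Starting from $u$, the vector $v_i$ can be subtracted
$$\max\Big(0,\ \min_{e\in\E,\ \ip e{v_i}>0}\frac{\ip eu}{\ip e{v_i}}\Big)+O(1)$$
times. The main term is Lipschitz and positively homogeneous in $u$, and composing over $i$ produces $J_p$. This proves (c). Property (e) holds for the point of $F$ in $X^\circ$.

The set $S\setminus\bigcup O_p$ is compact and consists of reducible points. Each of them has a neighborhood in $\B$ which a single $\gamma$ maps into $X^\circ$, and on which $h(\gamma x)$ is bounded by a constant less than $1$. We take a finite subcover and make it disjoint. This defines $T_0$ on $Y$, with property (b).

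Finally, let $T_0$ be the identity on $F\cap X$. Then $X$ is divided into finitely many \emph{pieces} $D\in\B$, on each of which $T_0$ is an element $\gamma_D$ of $\Gamma$. Each piece is a root, or lies in $Y$, or lies in one $P_i$ and has $\gamma_D=\tau_{-v_i}$.

\subsection{The Markov property}

Let $\alpha_K$ be the partition of $X$ according to the signs ($+$, $0$ or $-$) of $\ip wx$ for $w\in\W_K$.

{\it \paragraph{Lemma 6.} For all large $K$, the partition $\alpha_K$ refines the partition into pieces, and $T_0$ maps each of its atoms onto a union of atoms.
}

\paragraph{Proof.} Take $K$ so large that all the sets $D$ and $\gamma_D\cdot D$ are determined by the signs from $\W_K$. Call $w$ \emph{active} on $D$ unless $\ip w\cdot$ has a constant nonzero sign there. We claim that, for large $K$,
\begin{equation}\label{eq:active}
w\in\W_K\text{ active on }D\quad\Longrightarrow\quad\gamma_Dw\in\W_K .
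\end{equation}
This suffices. An atom in $D$ is cut out of $D$ by sign conditions on active vectors only, so its image is cut out of $\gamma_D\cdot D$ by sign conditions from $\W_K$.

The claim is trivial for a root. Let $D\subset Y$. Replacing $w$ by $-w$ if necessary, assume $\kappa=h(w)\ge0$. Choose $x=o+\xi\in D$ with $\ip wx\ge0$, and write $w=\kappa o+\eta\xi+w'$ with $w'\perp o,\xi$. Then
$$\eta\ge\kappa,\qquad \eta^2-\kappa^2+|w'|^2\le B .$$
So $w-\kappa x=(\eta-\kappa)\xi+w'$ is a vector of $o^\perp$ of length at most $\sqrt B$. Hence
$$|h(\gamma_Dw)|\le\kappa\,h(\gamma_Dx)+C\le\theta K+C,$$
which is at most $K$ when $K$ is large.

Now let $D\subset P_i$ and $v=v_i$. Since $P_i$ is connected, the wall of an active $w$ contains a point $u\in P_i$. If the wall is a hyperplane, then $s=\ip eu$, and \eqref{eq:sign} gives $|s-\ip ev|\le|s|$. If it is a sphere, then $|u_0-u|\le\sqrt B$. Provided $R$ was chosen large, \eqref{eq:inner} then gives $|u_0|>|u_0-v|>\sqrt B$, so \eqref{eq:spherewall} decreases. In both cases $|h(\gamma_Dw)|\le|h(w)|$.
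\qed

The \emph{cylinder} of a word is the set of points whose itinerary begins with that word. By \eqref{eq:coords}, (b) and (c), no step increases heights. So \eqref{eq:conformal} shows that
\begin{equation}\label{eq:diam}
\text{a cylinder with $k$ letters from $Y$ has diameter at most $2\theta^k$.}
\end{equation}
This holds for any map with properties (a)--(c).

\subsection{Making the map irreducible}

Fix a partition $\alpha=\alpha_K$ as in Lemma 6. For each atom $A\in\alpha$ with interior, choose a surjection $\phi_A:A\to X$ which is given by elements of $\Gamma$ on finitely many pieces in $\B$. To construct it, cut $X$ in two by a wall, use (R3) to move the two parts to disjoint subsets of $A$, and let $\phi_A$ move them back. Cut the rest of $A$ by the same wall, and move both parts into $X$. Let $\beta=\alpha_{K'}$, where $K'\ge K$ is so large that the images of the pieces of all the $\phi_A$ are unions of atoms of $\beta$.

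In each atom $b\in\beta$ that lies in $Y$ and has interior, choose an irrational point $x_b$ on no wall. Its orbit meets no wall, so the atom $A_i\in\alpha$ containing $T_0^ix_b$ is open. Put
$$Z_b=\{x:T_0^ix\in A_i\text{ for }0\le i\le k\}.$$
By Lemma 6, $T_0^k$ maps $Z_b$ onto $A_k$, by a single element of $\Gamma$. The orbit of $x_b$ visits $Y$ infinitely often. So by \eqref{eq:diam} and (b) we can choose one $k$ such that, for every $b$, we have $Z_b\subset b$ and $\phi_{A_k}\circ T_0^k$ multiplies heights by at most $\theta$ on $Z_b$. Define
$$T=\phi_{A_k}\circ T_0^k\ \text{ on each }Z_b,\qquad T=T_0\ \text{ elsewhere on }X\setminus F .$$
Properties (b), (c) and (e) persist, and $T(Z_b)=X$.

Let $\zeta=\beta\vee\alpha\vee T_0^{-1}\alpha\vee\dots\vee T_0^{-k}\alpha$. By Lemma 6, $T_0$ maps atoms of $\zeta$ onto unions of atoms of $\zeta$, and $T_0^k$ maps them onto unions of atoms of $\beta$. Each $Z_b$ is an atom of $\zeta$. The cells $X_d$ are the atoms of $\zeta$ other than the roots, with each $Z_b$ divided further according to the pieces of $\phi_{A_k}$. The image of a cell is a union of atoms of $\zeta$, so (a) holds.

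It remains to prove (d). Start from an atom of $\zeta$ of positive measure. Since its irrational points keep returning to $Y$, one of its $T_0$-iterates contains an atom $b\subset Y$ of $\beta$ with interior, and hence contains $Z_b$. So the transition graph of $(T_0,\zeta)$ has a path from the given atom to one of the sets $Z_b$. Stop this path at the first such set that it meets. It is then also a path for $T$, and one more step covers $X$. As the image of any cell of positive measure contains an atom of $\zeta$ of positive measure, an iterate of that cell is $X$. Finally, the images of the cells in $Z_b$ are unions of atoms of $\beta$ and cover $X$. One of them therefore contains $b$, and so contains the cell itself. Proposition 5 is proved.

\subsection{Expansions}

We prove Theorem 1(i). The step $z\mapsto M_d^{-1}z$ takes a solution in $X_d$ to a solution in $X$ of smaller height. There are finitely many solutions of bounded height, so a root is reached, which gives \eqref{eq:word}. Conversely, in any product as in \eqref{eq:word}, downward induction on $i$ shows that $M_{d_i}\cdots M_{d_\ell}r$ is a solution in $X_{d_i}$. So the product is a solution in $X$ and the word is its expansion. In particular the representation is unique.

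For (ii), an irrational orbit avoids $F$, so it is infinite, and by (c) it visits $Y$ infinitely often. By \eqref{eq:diam} the expansion determines the point. Now take any infinite admissible sequence. Its cylinders are nonempty by (a). If it has infinitely many letters from $Y$, their diameters tend to $0$. Otherwise a tail of the sequence stays in one $N_p$, and by (c) the cylinders of that tail shrink to $p$. In either case the closures of the cylinders meet in a single point. If this point is missing from some cylinder, it lies on the boundary of that cylinder, and hence on a translate of the boundary of a cell.

\section{The invariant measure}

From here on we use only the properties in Proposition 5.

\subsection{The induced map}

Let $\rho$ be the first return time to $Y$, and $T_Y=T^\rho$. A \emph{branch} is a product $G=M_{d_1}\cdots M_{d_j}$ together with a cell $X_{d'}\subset Y$, such that $d_1\ldots d_jd'$ is admissible. Its cylinder is $G\cdot X_{d'}$. It is \emph{simple} if none of $d_2,\ldots,d_j$ is a letter from $Y$. The inverse branches of $T_Y$ are simple.

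{\it \paragraph{Lemma 7.} If a branch is simple, or if $\sigma(X_{d'})>0$, then for $x,y\in X_{d'}$,
$$|\log h(Gx)-\log h(Gy)|\le C|x-y|,\qquad h(Gx)\ge c\|G\| .$$
For simple branches, $\|G\|\asymp(1+j)^2$.
}

\paragraph{Proof.} By (c), a simple branch is $M\tau_v$, where $M$ is the identity or some $M_d$, and $1+|v|\asymp1+j$. If $v\ne0$, then $|u|\le C$ on $X_{d'}$. Now $\|\tau_v\|=1+\frac12h(p)^2|v|^2$, and \eqref{eq:coords} gives $h(\tau_vx)\asymp1+|v|^2$ on $X_{d'}$. So $h(Gx)\asymp\|G\|\asymp(1+j)^2$. The first inequality follows because $h(Gx)$ has Lipschitz constant at most $\|G\|$.

Cut a general branch into simple ones at the letters from $Y$. Every factor except possibly the leftmost contracts distances by $\theta$. The first inequality follows by summing a geometric series. Thus $h(Gx)$ varies by a bounded factor on $X_{d'}$. If this cell has positive measure, it contains a ball of fixed radius. On such a ball the affine function $h(Gx)$ takes a value of at least $c\|G\|$, which gives the second inequality.
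\qed

In the rest of this section we discard null sets. Lemma 7 says that branches have bounded distortion, so $\sigma(T_Y^{-k}U)\le C\sigma(U)$ for all $U\subset Y$ and all $k$. Let $e^{\psi}$ be the factor by which $T_Y$ expands lengths. Then
\begin{equation}\label{eq:psi}
\log(1/\theta)\le\psi\le2\log\rho+C .
\end{equation}
The set $\{|u|>t\}$ is a cap of radius comparable to $1/t$ for large $t$. So (c), (d) and (e) give
\begin{equation}\label{eq:tail}
\sigma\{x\in Y:\rho(x)>k\}\asymp k^{-m}
\end{equation}
if solutions exist. Otherwise $F$ is empty and $\rho=1$. In both cases $\psi$ is integrable. For a function $g$ on $Y$ we write $g_k=\sum_{i<k}g\circ T_Y^i$.

\subsection{An invertible extension}

By \eqref{eq:conformal}, $\Gamma$ preserves the measure $d\omega=|x-y|^{-2m}d\sigma(x)d\sigma(y)$ on $S\times S$. Put
$$\tilde T(x,y)=(M_d^{-1}\cdot x,\ M_d^{-1}\cdot y)\qquad(x\in X_d),$$
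and let $\tilde T_Y$ be its first return map to $Y\times S$.

Let $G$ be an inverse branch of $T_Y$, let $x\in X_{d'}$, and let $|x-y|<\delta$. By Lemma 7, $h(Gy)\ge(1-C\delta)h(Gx)$, while $h(Gx)\ge1/\theta$. So for a small fixed $\delta$, \eqref{eq:conformal} gives
\begin{equation}\label{eq:trap}
|x-y|<\delta\quad\Longrightarrow\quad|G\cdot x-G\cdot y|\le\theta^{1/2}|x-y| .
\end{equation}
It follows that $\tilde T_Y$ maps the set
$$\Omega_0=\bigcup_{X_d\subset Y}X_d\times\{y:\mathrm{dist}(y,X_d)\ge\delta\}$$
into itself. This set has finite measure. It has positive measure for small $\delta$, since by (b) no cell in $Y$ is dense in $S$. The sets $\Omega_k=\tilde T_Y^k\Omega_0$ decrease. By (a), each of them is a product over each cell. So their intersection has the form
$$\Omega=\bigcup_{X_d\subset Y}X_d\times X_d^* .$$

{\it \paragraph{Lemma 8.} We have $\omega(\Omega)>0$, and $\tilde T_Y$ is a measure-preserving bijection of $\Omega$, up to null sets.
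}

\paragraph{Proof.} Bounded distortion gives $\int_{\Omega_0}\psi_{2k}\,d\omega\le Ck$. So for a suitable $C_1$, the set $V_k=\Omega_0\cap\{\psi_{2k}\le C_1k\}$ has at least half the measure of $\Omega_0$. Consider the map
$$V_k\times\{k+1,\ldots,2k\}\to\Omega_k,\qquad(z,j)\mapsto\tilde T_Y^jz,$$
which preserves $\omega$ piecewise. We bound the number of preimages of a point $(x,y)$.

A preimage has $z=(G\cdot x,G\cdot y)\in\Omega_0$ for a branch $G$ with $\log h(Gx)=\psi_j(z)\in[0,C_1k]$. The matrix $G$ determines $z$, and also $j$, since $\psi_j$ increases strictly with $j$. The geodesic joining the two points of $z$ passes within a bounded distance of $o$. So $G^{-1}o$ is within a bounded distance of the geodesic joining $x$ and $y$. The function $\log(-\ip x\cdot)$ is $1$-Lipschitz on $\mathbb H$, varies at unit speed along this geodesic, and equals $\log h(Gx)$ at $G^{-1}o$. Thus $G^{-1}o$ lies in a bounded neighborhood of a segment of length $C_1k$. As $\Gamma$ is discrete, there are at most $Ck$ such matrices. Therefore $k\,\omega(V_k)\le Ck\,\omega(\Omega_k)$, and so $\omega(\Omega)>0$.

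Next, the number of $\tilde T_Y$-preimages of a point in $\Omega_0$ has integral $\omega(\Omega_0)$, so it is finite almost everywhere. A point of $\Omega$ has a preimage in every $\Omega_k$, so almost every point of $\Omega$ has a preimage in $\Omega$. Since $\tilde T_Y\Omega\subset\Omega$, the number of preimages in $\Omega$ has integral $\omega(\Omega)$ over $\Omega$. Hence it equals $1$ almost everywhere.
\qed

Now form the tower
$$\hat\Omega=\bigcup_{j\ge0}\tilde T^j\big(\Omega\cap\{\rho>j\}\big).$$
It has no overlaps. Indeed, a point determines the time remaining until the next visit to $Y$, so an overlap would give two points of $\Omega$ with the same image under $\tilde T_Y$. Thus $\tilde T$ preserves $\omega$ on $\hat\Omega$. By (a), $\hat\Omega$ is again a product $X_d\times X_d^*$ over each cell.

The projection of $\omega|_{\hat\Omega}$ to the first coordinate is the measure $\mu$ of Theorem 2. It is $T$-invariant and $\sigma$-finite. The cells with $\sigma(X_d^*)>0$ form a forward invariant family, so by (d) the density of $\mu$ is positive almost everywhere. On each cell in $Y$ of positive measure, the density is Lipschitz and lies between positive constants, because $\mathrm{dist}(X_d,X_d^*)\ge\delta$. Since $\mu(X)=\int_Y\rho\,d\mu$, \eqref{eq:tail} shows that $\mu$ is infinite exactly when $m=1$ and solutions exist.

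\subsection{Ergodic properties}

Almost every orbit enters $Y$, and $\mu(Y)<\infty$. So $T$ is conservative, by Maharam's recurrence theorem.

To prove exactness, we first show that if $\sigma(U)>0$, then for every $\epsilon>0$ there is a $k$ with
\begin{equation}\label{eq:fill}
\sigma(X\setminus T^kU)+\sigma(X\setminus T^{k+1}U)<\epsilon .
\end{equation}
We may assume that $U\subset Y$. By \eqref{eq:diam} and the martingale theorem, there are cylinders $G\cdot X_{d'}$ in which $U$ has relative measure arbitrarily close to $1$. By bounded distortion, an iterate of $U$ then fills all but an arbitrarily small part of $X_{d'}$. By (d) there is an $i$ such that $T^i$ and $T^{i+1}$ map every cell of positive measure onto $X$. These two maps have finitely many smooth branches, and \eqref{eq:fill} follows.

We finish as in Miernowski and Nogueira \cite{mn}. Let $U$ be a set of positive measure in the tail $\sigma$-algebra, and put $V=U\setminus T^{-1}U$. Then $V$ and $T^{-1}V$ are disjoint tail sets. So their images under $T^{k+1}$, which are $T^{k+1}V$ and $T^kV$, are disjoint for every $k$. By \eqref{eq:fill}, $V$ is null. Thus $T^kU\subset U$ for all $k$, and \eqref{eq:fill} shows that $U$ has full measure. Theorem 2 is proved.

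\section{Expansions of random points and random solutions}

In this section we assume that solutions exist.

\subsection{Random points}

Let $\bar\mu$ be the normalized restriction of $\mu$ to $Y$. By Lemma 7 and (d), $(Y,T_Y,\bar\mu)$ is a mixing Gibbs--Markov map for the partition into the cylinders of its inverse branches. The function $\rho$ is constant on these cylinders, and $\psi$ is uniformly Lipschitz on them in the symbolic metric. We may therefore apply the following theorem to any linear combination $g$ of $\rho$ and $\psi$; see \cite{ad} and \cite[Theorem 1.5]{gouezel}.
\begin{quote}
If $g\in L^2$, then $(g_k-k\int g\,d\bar\mu)/\sqrt k$ converges to a centered normal law, which is degenerate only if $g$ is essentially bounded. If $g\notin L^2$, then $g_k$ satisfies the same nondegenerate limit laws, with the same normalizations, as a sum of $k$ independent copies of $g$.
\end{quote}
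By Eagleson's theorem \cite{eagleson}, these limit laws also hold under any probability measure that is absolutely continuous with respect to $\bar\mu$.

We need a sharper form of \eqref{eq:tail}: for some $A>0$,
\begin{equation}\label{eq:tail2}
\bar\mu\{\rho>k\}=Ak^{-m}+O(k^{-m-1}).
\end{equation}
To prove it, push forward by $T$ the restriction of $\bar\mu$ to a cell $X_d\subset Y$ of positive measure. The result has a Lipschitz density on $T(X_d)$, bounded below. In the coordinate at $p$ we have $d\sigma=h(x(u))^{-m}du$, so the density with respect to $du$ is $|u|^{-2m}(c_d+O(1/|u|))$ for large $|u|$, with $c_d>0$. The polyhedral set $T(X_d)$ agrees with a cone outside a bounded set and finitely many slabs of bounded width. The return time is $J_p(u)+O(1)$. Integrating over $\{J_p>k\}$ and summing over $d$ and $p$ gives \eqref{eq:tail2}, and $A>0$ by \eqref{eq:tail}.

Let $\lambda$ be the normalized restriction of $\sigma$ to $X$, and let $L\ge1$. For almost every $x$, let $j_L(x)$ be the least $j$ such that $T^jx\in Y$ and $\|M_{d_1}\cdots M_{d_j}\|>L$. Let $G_L(x)$ be the corresponding branch.

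{\it \paragraph{Lemma 9.} For $t,L\ge1$, we have $\lambda\{\|G_L\|>tL\}\le Ct^{-m/2}$.
}

\paragraph{Proof.} Let $G^{(0)},G^{(1)},\ldots$ be the branches at the successive visits of $x$ to $Y$. By Lemma 7 and (c), $\|G^{(0)}\|>t$ has probability $O(t^{-m/2})$. Given the cylinder of a branch $G$ with $\|G\|\le L$, the probability that the next branch has norm greater than $tL$ is $O((tL/\|G\|)^{-m/2})$, by Lemma 7 and \eqref{eq:tail}. Summing over $G$ gives the bound
$$Ct^{-m/2}\int\sum_{i:\ \|G^{(i)}\|\le L}\big(\|G^{(i)}\|/L\big)^{m/2}\,d\lambda .$$
By Lemma 7, $\|G^{(i)}\|$ is comparable to the expansion accumulated at $x$, which grows by a factor of at least $1/\theta$ with each $i$. So the integrand is bounded.
\qed

{\it \paragraph{Lemma 10.} Under $\lambda$, the limit laws of Theorem 3 hold with $j_L$ and $L$ in place of $\ell_N$ and $N$. For $n=2$ the constant is $a=A/\chi$, where $\chi=\int\psi\,d\bar\mu$.
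}

\paragraph{Proof.} We write $O_P$ and $o_P$ for bounds in probability as $L\to\infty$. Evaluate all Birkhoff sums at the first point of the orbit in $Y$, whose law is absolutely continuous with respect to $\bar\mu$. Let $k^*$ be the number of further returns up to time $j_L$. By Lemmas 7 and 9,
$$j_L=\rho_{k^*}+O_P(1),\qquad\psi_{k^*}=\log L+O_P(1).$$
Put $k=\lfloor(\log L)/\chi\rfloor$. Since $\psi$ is positive and satisfies the central limit theorem, $k^*=k+O_P(\sqrt k)$.

Suppose $m\ge2$. Put $a=\chi^{-1}\int\rho\,d\bar\mu$ and $g=\rho-a\psi$, which has mean zero. By the ergodic theorem, $\max_{i\le j}|g_i|=o(j)$ almost everywhere. As $\bar\mu$ is invariant, this applies to a window of length $O(\sqrt k)$ around $k$, and gives $g_{k^*}-g_k=o_P(\sqrt k)$. Hence
$$j_L-a\log L=g_k+o_P(\sqrt k).$$
By \eqref{eq:psi} and \eqref{eq:tail2}, $g$ is bounded below and $\bar\mu\{g>t\}\sim At^{-m}$. If $m\ge3$, then $g$ is an unbounded function in $L^2$, so $g_k/\sqrt k$ has a nondegenerate normal limit. If $m=2$, the classical theorem for independent variables gives $g_k/\sqrt{Ak\log k}\to\mathcal N(0,1)$.

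Suppose $m=1$. By \eqref{eq:tail2} and the classical theorem, $\rho_k/(Ak)-\log k$ converges to a stable law of the stated form. The same law, applied to a window of length $O(\sqrt k)$, gives $\rho_{k^*}-\rho_k=O_P(\sqrt k\log k)=o_P(k)$. Since $Ak=a\log L+O(1)$, the lemma follows.
\qed

\subsection{Random solutions}

We use the equidistribution of rational points, in the following form. There is $c_0>0$ such that, for every $U\subset S$ whose boundary is null,
\begin{equation}\label{eq:equi}
\#\{\text{solutions $z$ in $U$ with }h(z)\le t\}=(c_0\sigma(U)+o(1))\,t^m\qquad(t\to\infty).
\end{equation}
This is a case of \cite[Theorem 2]{pp}, applied to the point $o$ and a horoball at each cusp. The distance from $o$ to the horoball based at $z$ is $\log h(z)$ plus a constant.

Fix $\epsilon>0$, take $t$ large, and put $L=N/t^2$. Consider the branches $G_L(x)$ that have norm at most $tL$ and a cylinder of positive measure. These cylinders are disjoint. By Lemma 9 their total $\lambda$-measure is at least $1-\epsilon$.

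Let $G\cdot X_{d'}$ be one of them, with a word of length $j$. The solutions in it of height at most $N$ are the vectors $Gz$, where $z$ is a solution in $X_{d'}$ with $h(Gz)\le N$. By Lemma 7, the functions $h(Gx)/\|G\|$ on $X_{d'}$ are uniformly Lipschitz and bounded below. Also $N/\|G\|\ge t$. Cut $X_{d'}$ into small parts independent of $G$, and apply \eqref{eq:equi} to each. The number of these solutions is then
$$(1+o(1))\,c_0N^m\int_{X_{d'}}h(Gx)^{-m}d\sigma(x)=(1+o(1))\,c_0N^m\sigma(G\cdot X_{d'}),$$
where $o(1)\to0$ as $t\to\infty$, uniformly in $G$ and $N$. So for large $t$ and $N$, a random solution lies in each of these cylinders with probability within a factor $1\pm\epsilon$ of its $\lambda$-measure.

For such a solution $Gz$ we have $h(z)\le CN/\|G\|\le Ct^2$. Its length is therefore $j$ plus a quantity bounded in terms of $t$. We can thus couple a random solution with a $\lambda$-random point so that
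$$|\ell_N-j_L|\le C(t)\qquad\text{with probability at least }1-3\epsilon .$$
For fixed $t$, replacing $L$ by $N$ in the normalizations of Lemma 10 does not change the limits. Letting $N\to\infty$ and then $\epsilon\to0$ proves the three limit laws of Theorem 3.

\subsection{Barning's tree}

Let $X$ be the closed quadrant, and let $F$ consist of its endpoints. In the parameter $t=(1-x)/y\in[0,1]$, the map \eqref{eq:romik} becomes \cite[Theorem 4]{romik}
$$\hat T(t)=\frac t{1-2t}\quad(t\le\tfrac13),\qquad\hat T(t)=\Big|\frac1t-2\Big|\quad(t\geq\tfrac13),$$
with invariant measure $d\nu=dt/(t(1-t))$. Take $N_0=(0,\frac15]$ and $N_1=[\frac23,1)$. Divide $Y=(\frac15,\frac23)$ into the points $\frac13,\frac12$ and three open intervals. The coordinates $u$ at the two endpoints are multiples of $1/t$ and $(1+t)/(1-t)$, and $\hat T$ subtracts $2$ from these quantities on $N_0$ and $N_1$ respectively. Properties (a)--(e) are now immediate, so the results above apply. The depth of a triple in Barning's tree is $\ell-1$. By ergodicity $\mu$ is a multiple of $\nu$, and we use $\nu$ to compute $a=A/\chi$.

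By invariance, $\nu(Y\cap\{\rho>k\})$ is the measure of the set of points outside $Y$ that first enter $Y$ at time $k$. This set consists of $(\frac1{2k+5},\frac1{2k+3}]$ and $[1-\frac1{k+2},1-\frac1{k+3})$, so its measure is asymptotic to $2/k$.

On $Y$, the function $\psi$ differs from $\log|\hat T_Y'|$ by a bounded coboundary. So $\int_Y\psi\,d\nu=\int_0^1\log|\hat T'|\,d\nu$, by Kac's formula. We have
$$\log|\hat T'(t)|=-2\log t+2\cdot\mathbf 1_{(0,1/3)}(t)\log\hat T(t),$$
and $\hat T$ takes $\nu|_{(0,1/3)}$ to $dt/(t(1+t))$. Integrating over $(\epsilon,1)$ and letting $\epsilon\to0$ gives
$$\int_0^1\log|\hat T'|\,d\nu=-2\int_0^1\log t\,\Big(\frac1{1-t}+\frac1{1+t}\Big)dt=\frac{\pi^2}2 .$$
Hence $a=2/(\pi^2/2)=4/\pi^2$, which completes the proof of Theorem 3.

\section{Periodic expansions and piecewise onto maps}

\subsection{Periodic expansions}

We prove Theorem 1(iii). If an irrational point has an eventually periodic expansion, then by (ii) its orbit reaches a periodic point. That point is fixed by a branch $G$ with $h(Gx)>1$, so $G$ is loxodromic. The original point is fixed by a conjugate of $G$.

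Conversely, let $x$ and $y$ be the fixed points of a loxodromic element. After applying $\tilde T$ a few times we may assume $x\in Y$. Put $(x_k,y_k)=\tilde T_Y^k(x,y)$. The estimate \eqref{eq:trap} holds on all cells, including those of measure zero. It shows that $|x_k-y_k|\ge\delta$ for all large $k$. So the geodesics joining $x_k$ to $y_k$ meet a fixed compact set. They are translates of the axis of an element of $\Gamma$, and these translates form a locally finite family. Hence $x_k$ takes finitely many values, and the expansion is eventually periodic.

Finally, let the direction of an irrational point be defined over a real quadratic field. Together with its conjugate it spans a rational plane $\Pi$, on which the form is indefinite and has no rational zero. Pell's equation gives an integral automorphism of $\Pi$ of infinite order with these two eigendirections. Extend it by the identity on $\Pi^\perp$. A power of the extension is a loxodromic element of $\Gamma$ fixing the point.

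\subsection{There is no piecewise onto system on the orthant}

We prove Theorem 4 by induction on $n$. Call the $k$ images of $\Delta$ \emph{tiles}.

Let $n=3$. Each tile $\Delta_i$ is bounded by three circular arcs meeting at right angles. The Gauss--Bonnet formula gives
$$\mathrm{area}(\Delta_i)+\int_{\partial\Delta_i}k_g\,ds=\frac\pi2,$$
where $k_g$ is the geodesic curvature. We sum over $i$. Apart from finitely many points, each boundary point of a tile in the interior of $\Delta$ lies on exactly one other tile, and the two curvatures there are opposite. On $\partial\Delta$ the curvature vanishes. So $k\pi/2=\mathrm{area}(\Delta)=\pi/2$, and $k=1$.

Let $n>3$. Let $\Sigma$ be the sphere $\{x_n=0\}$ and $\Phi=\Delta\cap\Sigma$. The interior of a tile does not meet $\Sigma$. So a tile meets $\Sigma$ either in one of its facets or in a nowhere dense subset of $\Sigma$. The facets of the first kind cover $\Phi$. They have disjoint interiors in $\Sigma$, because all tiles lie on the same side of $\Sigma$, and each is a M\"obius image of $\Phi$. By induction there is only one of them, so some tile $g\cdot\Delta$ has $\Phi$ as a facet.

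Composing $g$ with a permutation of the coordinates, we may assume $g\cdot\Phi=\Phi$. Regard $g$ as a Lorentz matrix. It fixes the inward unit normal $e_n$ of $\Sigma$. It acts on $e_n^\perp$ preserving $\Phi$, so it permutes the inward unit normals $e_1,\ldots,e_{n-1}$ of $\Phi$. Hence $g\cdot\Delta=\Delta$, and $k=1$.

For the last statement of the theorem, suppose that $M_1,\ldots,M_k$ generate the positive primitive solutions freely from finitely many roots. Rational points are dense, so the sets $M_i\cdot\Delta$ lie in $\Delta$ and cover it. Their interiors are disjoint, since a common rational point would have two representations. Therefore $k=1$ and $M_1\cdot\Delta=\Delta$. Then $M_1$ is a permutation matrix, and it generates only finitely many solutions, a contradiction.
\qed

\end{document}
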